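\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathfrak{g}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sign}{\mathbf{Sign}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A short determination of the Ricci signatures of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a nilpotent Lie group with Lie algebra $\G$. Djiadeu Ngaha, Boucetta and Wouafo Kamga proved that the Ricci signature of every left invariant Riemannian metric on $G$ lies in an explicit set $\Sign(\G)$. Arroyo and Lafuente later found which elements of this set occur. We give shorter proofs of both theorems. The first one is obtained by restricting the Ricci curvature to two subspaces, the center and the orthogonal of the derived ideal. For the second one, each admissible signature is obtained at a minimum of one explicit function. Neither proof uses a Schur complement, the linearization of the Ricci curvature or the implicit function theorem.
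\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

The Ricci curvature of a left invariant metric is a quadratic form on the Lie algebra. Its signature is the coarsest information it carries, and one would like to read the possible values from the bracket alone.

\begin{problem}\label{p}
Given a Lie group $G$, which triples are signatures of the Ricci curvature of a left invariant Riemannian metric on $G$?
\end{problem}

The answer is due to Milnor \cite{M} in dimension $3$, to Kremlev and Nikonorov \cite{KN1,KN2} in dimension $4$, and to Kremlev \cite{K} for nilpotent groups of dimension $5$. For an arbitrary nilpotent group, Djiadeu Ngaha, Boucetta and Wouafo Kamga \cite{DBW} confined the signatures to a set $\Sign(\G)$, and Arroyo and Lafuente \cite{AL} then solved Problem \ref{p} completely. The purpose of this paper is to simplify the proofs of these two results.

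Let us fix the notation. A symmetric bilinear form has signature $(s^-,s^0,s^+)$ if its kernel has dimension $s^0$ and the largest subspaces on which it is negative definite and positive definite have dimensions $s^-$ and $s^+$. For the Ricci curvature, these numbers count the negative, zero and positive eigenvalues of the Ricci operator. For a real nilpotent Lie algebra $\G$, we write $Z$ for its center, $D=[\G,\G]$ for its derived ideal, and
\[ n=\dim\G,\qquad d=\dim D,\qquad k=\dim Z,\qquad \ell=\dim(Z\cap D). \]
The set $\Sign(\G)$ of \cite{DBW} consists of the triples
\begin{equation}\label{sign}
(n-d-p+m^-,\;p+m^0,\;\ell+m^+),
\end{equation}
where $p,m^-,m^0,m^+\in\N=\{0,1,\ldots\}$ satisfy $\max(k-d,0)\leq p\leq k-\ell$ and $m^-+m^0+m^+=d-\ell$.

Our first statement is the main theorem of \cite{DBW}, together with one more inequality which was found in \cite{AL}.

\begin{theorem}\label{main}
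Let $G$ be a nilpotent Lie group with Lie algebra $\G$, and let $(s^-,s^0,s^+)$ be the Ricci signature of a left invariant Riemannian metric on $G$. Then $(s^-,s^0,s^+)\in\Sign(\G)$. Moreover, $s^-\leq n-k$.
\end{theorem}

As in \cite{DBW}, a result of Nikonorov \cite{N} follows.

\begin{corollary}\label{coo}
If $\G$ is not abelian, then $s^-\geq2$.
\end{corollary}

In \cite{DBW}, every element of $\Sign(\G)$ is asserted to occur when $n\leq6$, and the same is conjectured for all $n$. This assertion is false as it stands. For the five-dimensional algebra with $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$, the triple $(4,0,1)$ lies in $\Sign(\G)$ although $n-k=3$ (see \cite[Section 3]{AL}). The inequality $s^-\leq n-k$ is, however, the only missing condition. This is the content of our second statement, a reformulation of \cite[Theorem A]{AL}.

\begin{theorem}\label{converse}
Let $G$ be a nilpotent Lie group with Lie algebra $\G$. For $(s^-,s^0,s^+)\in\N^3$ with $s^-+s^0+s^+=n$, the following are equivalent:
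\begin{enumerate}
\item[$(i)$] $(s^-,s^0,s^+)$ is the Ricci signature of a left invariant Riemannian metric on $G$;
\item[$(ii)$] $(s^-,s^0,s^+)\in\Sign(\G)$ and $s^-\leq n-k$;
\item[$(iii)$] $n-d-k+\ell\leq s^-\leq n-k$ and $\ell\leq s^+\leq d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{conj}
All the elements of $\Sign(\G)$ occur if and only if $Z\subset D$ or $D\subset Z$.
\end{corollary}

In particular, the realization theorems proved in \cite{DBW} for algebras with a nice basis and $Z\subset D$ hold with no assumption other than $Z\subset D$.

Let us compare our arguments with the earlier ones. In \cite{DBW}, Theorem \ref{main} comes from a splitting of $\G$ into four summands, the block form of the Ricci matrix and a Schur complement. In \cite[Lemma 2.3]{AL}, the numbers $s^-$ and $s^0$ are estimated as they are below, whereas the estimate of $s^+$ needs auxiliary subspaces and a separate lemma on inertia, unless $Z\subset D$. We observe that $Z$ and $D^\perp$ play symmetric roles, so that one argument gives both estimates. The signs of the Ricci curvature on these two subspaces were known to Milnor \cite[Section 2]{M}.

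The larger simplification concerns Theorem \ref{converse}. Arroyo and Lafuente first minimize the norm of the bracket on a closed orbit, which gives a metric whose Ricci curvature has the largest possible kernel. They then linearize the Ricci map at this metric, establish a surjectivity criterion, and reach the other signatures through a Schur complement and an implicit function argument, while following the angle between the abelian factor of $\G$ and its complement. We keep their minimization and their compactness argument, which is reproved in Lemma \ref{compact}, and we dispense with the whole second stage. To do so, we add to the function a small bounded term built from a quadratic form $T$, and the minimum itself then has the required signature. The use of the trace of $T$ to prescribe the Ricci curvature is borrowed from the variational principle of Pulemotov \cite[Lemma 2.1]{P}.

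Section \ref{section2} contains the proof of Theorem \ref{main} and does not depend on the rest of the paper. The minimization is carried out in Section \ref{section3}. In Section \ref{section4} we deduce Theorem \ref{converse}, and we close with a table of the corrections it brings in dimension at most $6$.

\section{The Ricci curvature on two subspaces and a proof of Theorem \ref{main}}\label{section2}

\subsection{Preliminaries}

We identify a left invariant metric with an inner product $h=\langle\;,\;\rangle$ on $\G$. The only geometric input of the paper is the standard formula for the Ricci curvature of a nilpotent group (see \cite[Chapter 7]{B} or \cite[Section 2]{AL}): if $(e_1,\ldots,e_n)$ is orthonormal, then
\begin{equation}\label{ricci}
\ric_h(u,v)=\frac14\sum_{i,j}\langle[e_i,e_j],u\rangle\langle[e_i,e_j],v\rangle
-\frac12\sum_{i}\langle[u,e_i],[v,e_i]\rangle .
\end{equation}
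We also recall two elementary properties of a nilpotent Lie algebra.
\begin{enumerate}
\item[(N1)] \emph{A subspace $V$ with $V+D=\G$ generates $\G$.} Indeed, by induction on $j$, the $j$-th term of the lower central series is spanned, modulo the next term, by the iterated brackets of $j$ elements of $V$.
\item[(N2)] \emph{A nonzero ideal $I$ contains a nonzero central vector.} Indeed, the last nonzero term of the sequence $I,[\G,I],[\G,[\G,I]],\ldots$ lies in $I\cap Z$.
\end{enumerate}

\begin{lemma}\label{key}
Let $h$ be an inner product on $\G$, and put $P=Z\cap D^\perp$ and $p=\dim P$. Then $P$ lies in the kernel of $\ric_h$, and $\ric_h(u,u)$ is negative for $u\in D^\perp\setminus P$ and positive for $u\in Z\setminus P$. Consequently, the signature of $\ric_h$ satisfies
\begin{equation}\label{lower}
s^-\geq n-d-p,\qquad s^0\geq p,\qquad s^+\geq k-p.
\end{equation}
\end{lemma}

\begin{proof}
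The two sums in \eqref{ricci} are positive semi-definite forms. The kernel of the first is $D^\perp$ and the kernel of the second is $Z$. This gives the first assertion. For \eqref{lower}, restrict $\ric_h$ to a complement of $P$ in $D^\perp$ and to a complement of $P$ in $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{coo}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $P$ and $p$ as in Lemma \ref{key}. Since $P$ is the intersection of two subspaces of dimensions $k$ and $n-d$, we have $p\geq\max(k-d,0)$. Since $P$ and $Z\cap D$ are orthogonal subspaces of $Z$, we have $p\leq k-\ell$. By \eqref{lower}, the integers
\[ m^-=s^--(n-d-p),\qquad m^0=s^0-p,\qquad m^+=s^+-\ell \]
are therefore nonnegative, and their sum is $d-\ell$. So the signature has the form \eqref{sign}. Finally, $n-s^-=s^0+s^+\geq k$ by \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coo}]
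By \eqref{sign}, $s^-\geq n-d-k+\ell$, which is the codimension of $Z+D$. If $s^-\leq1$, then $\G=\R u+Z+D$ for some $u$. By (N1), the abelian subalgebra $\R u+Z$ is then the whole of $\G$.
\end{proof}

\section{Minimization of a perturbed scalar curvature}\label{section3}

\subsection{First variation and compactness}

For an inner product $h$ with orthonormal basis $(e_i)$ and symmetric bilinear forms $T,\sigma$ on $\G$, put
\[ f(h)=\frac14\sum_{i,j}|[e_i,e_j]|_h^2,\qquad \tr_hT=\sum_iT(e_i,e_i),\qquad
(T,\sigma)_h=\sum_{i,j}T(e_i,e_j)\,\sigma(e_i,e_j). \]
These quantities do not depend on the basis and are smooth in $h$. By \eqref{ricci}, $-f(h)$ is the scalar curvature. The following formulas are classical.

\begin{lemma}\label{variation}
At $t=0$, we have $\frac{d}{dt}f(h+t\sigma)=(\ric_h,\sigma)_h$ and $\frac{d}{dt}\tr_{h+t\sigma}T=-(T,\sigma)_h$.
\end{lemma}

\begin{proof}
Choose the $h$-orthonormal basis $(e_i)$ so that $\sigma$ is diagonal, with entries $\lambda_i$, and write $[e_i,e_j]=\sum_rC_{ij}^re_r$. The vectors $e_i/\sqrt{1+t\lambda_i}$ are orthonormal for $h+t\sigma$, so
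\[ f(h+t\sigma)=\frac14\sum_{i,j,r}\frac{(C_{ij}^r)^2(1+t\lambda_r)}{(1+t\lambda_i)(1+t\lambda_j)},\qquad
\tr_{h+t\sigma}T=\sum_i\frac{T(e_i,e_i)}{1+t\lambda_i}. \]
The derivatives at $0$ are $\frac14\sum_{i,j,r}(C_{ij}^r)^2(\lambda_r-\lambda_i-\lambda_j)$ and $-\sum_i\lambda_iT(e_i,e_i)$. By \eqref{ricci}, the first one equals $\sum_r\lambda_r\,\ric_h(e_r,e_r)$.
\end{proof}

The next lemma and its proof are those of \cite[Lemma 4.2]{AL}, expressed with metrics instead of orbits.

\begin{lemma}\label{compact}
Let $V$ be a subspace of $\G$ with $Z\subset V$ and $V+D=\G$. Let $h_0$ be an inner product on $\G$, and let $\M$ be the set of the inner products which agree with $h_0$ on $V\times V$. Then $\{h\in\M:\ f(h)\leq c\}$ is compact for every $c\geq0$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, every $h$ in this set satisfies
\begin{equation}\label{cs}
|[u,v]|_h\leq2\sqrt c\;|u|_h\,|v|_h\qquad(u,v\in\G).
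\end{equation}
Let $(h_j)$ be a sequence in the set. By \eqref{cs}, the vectors $u$ for which $|u|_{h_j}$ is bounded form a subalgebra. It contains $V$, so it equals $\G$ by (N1). Hence a subsequence converges to a positive semi-definite form $h$, which agrees with $h_0$ on $V\times V$ and satisfies \eqref{cs}. By \eqref{cs}, the kernel of $h$ is an ideal. It meets $Z$ trivially because $Z\subset V$, so it is zero by (N2). Thus $h\in\M$, and $f(h)\leq c$ by continuity.
\end{proof}

\subsection{The signature at the minimum}

\begin{lemma}\label{realize}
Let $(s^-,s^0,s^+)\in\N^3$ have sum $n$, with $s^-\geq n-d$ and $s^+\geq k$. Then there is an inner product $h$ on $\G$ such that $\ric_h$ has signature $(s^-,s^0,s^+)$.
\end{lemma}

\begin{proof}
$\bullet$ {\bf The set of metrics.} The hypotheses give $k\leq d$. So $D$ has a complement $U$ with $U\cap Z=\{0\}$: as long as $\dim U<n-d$, both $U+D$ and $U+Z$ are proper subspaces, and we can enlarge $U$ by a vector lying in neither. Put $V=U\oplus Z$, so that $\dim V=n-d+k$. Choose an inner product $h_0$ for which $U\perp D$, and define $\M$ as in Lemma \ref{compact}.

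For every $h\in\M$, the sum $V=U\oplus(V\cap D)$ is $h$-orthogonal, since $h=h_0$ on $V\times V$. A central vector which is $h$-orthogonal to $D$ therefore lies in $U$, and so it is zero. By Lemma \ref{key},
\begin{equation}\label{definite}
\ric_h\text{ is negative definite on }D^{\perp_h}\text{ and positive definite on }Z,\quad\text{for all }h\in\M.
\end{equation}

$\bullet$ {\bf The function.} The space $\G/V$ has dimension $d-k$, so it carries a symmetric bilinear form of signature
\[ (s^--(n-d),\;s^0,\;s^+-k). \]
Let $T$ be its pull-back to $\G$; thus $V\subset\ker T$. The set $K=\{h\in\M:\ f(h)\leq f(h_0)+\pi\}$ is compact by Lemma \ref{compact}. Hence so is the set of pairs $(h,u)$ with $h\in K$, $u\in D^{\perp_h}$ and $|u|_h=1$. By \eqref{definite}, we can choose $\varepsilon\in(0,1]$ such that
\begin{equation}\label{small}
\ric_h(u,u)+\varepsilon\,|T(u,u)|<0\quad\text{for all these pairs}.
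\end{equation}
Define $F:\M\to\R$ by
\[ F(h)=f(h)+\varepsilon\arctan(\tr_hT). \]
Outside $K$ we have $F>f(h_0)+\pi/2>F(h_0)$. So $F$ attains its minimum over $\M$ at some $h\in K$. From now on, orthogonals are taken with respect to this $h$. Put
\[ \delta=\frac{\varepsilon}{1+(\tr_hT)^2}\in(0,\varepsilon],\qquad b=\ric_h-\delta\,T. \]
If a symmetric form $\sigma$ vanishes on $V\times V$, then $h+t\sigma\in\M$ for small $|t|$, and Lemma \ref{variation} gives $(b,\sigma)_h=0$. In an orthonormal basis adapted to $V\oplus V^\perp$, this says that all the entries of $b$ outside the block $V\times V$ are zero. In other words, $V^\perp\subset\ker b$.

$\bullet$ {\bf The signature.} The form $b$ is negative definite on $D^\perp$ by \eqref{small}. It is positive definite on $Z$ by \eqref{definite}, because $T$ vanishes there. So it has at least $n-d$ negative and at least $k$ positive eigenvalues. As $V^\perp\subset\ker b$ and $\dim V=n-d+k$, the signature of $b|_V$ is exactly $(n-d,0,k)$. Since also $V\subset\ker T$, the form $\ric_h=b+\delta T$ is block diagonal with respect to $V\oplus V^\perp$, with blocks $b|_V$ and $\delta\,T|_{V^\perp}$. The projection $V^\perp\to\G/V$ is an isomorphism, so the signature of $\ric_h$ is
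\[ (n-d,\,0,\,k)+(s^--(n-d),\;s^0,\;s^+-k)=(s^-,s^0,s^+).\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{converse}}\label{section4}

\begin{proof}[Proof of Theorem \ref{converse}]
The implication $(i)\Rightarrow(ii)$ is Theorem \ref{main}. The implication $(ii)\Rightarrow(iii)$ is read from \eqref{sign}, since $p\leq k-\ell$ and $0\leq m^+\leq d-\ell$.

Assume $(iii)$ and put $p=\min(s^0,k-\ell)$. Then
\begin{equation}\label{reduced}
s^-\geq n-p-d\qquad\text{and}\qquad s^+\geq k-p.
\end{equation}
Indeed, if $p=k-\ell$, these are the two lower bounds of $(iii)$. If $p=s^0$, they follow from the two upper bounds, because $s^-+s^+=n-p$.

Since $p\leq k-\ell$, there is a subspace $I\subset Z$ of dimension $p$ with $I\cap D=\{0\}$. Let $\G_1$ be a complement of $I$ containing $D$. Then $\G=\G_1\oplus I$ is a direct sum of ideals. The algebra $\G_1$ has dimension $n-p$, its derived ideal is $D$, and its center has dimension $k-p$. By \eqref{reduced} and Lemma \ref{realize}, it has an inner product with Ricci signature $(s^-,s^0-p,s^+)$. Extend this inner product to $\G$ so that $I\perp\G_1$. By \eqref{ricci}, the Ricci curvature is unchanged on $\G_1$ and has $I$ in its kernel. Its signature is therefore $(s^-,s^0,s^+)$.
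\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The largest first coordinate in $\Sign(\G)$ is obtained for $p=\max(k-d,0)$ and $m^-=d-\ell$, and it equals $n-k+\min(k,d)-\ell$. By Theorem \ref{converse}, all the elements of $\Sign(\G)$ occur if and only if $\ell=\min(k,d)$, that is, $Z\subset D$ or $D\subset Z$.
\end{proof}

\begin{remark}
In \cite[Theorem A]{AL}, the Ricci signatures are described as the triples with sum $n$ which satisfy \eqref{lower} for some $p$ with $\max(k-d,0)\leq p\leq k-\ell$; the parameter $r$ used there is $k-\ell-p$. Section \ref{section2} shows that $(i)$ implies this condition and that this condition implies $(ii)$. So Theorem \ref{converse} gives that description as well.
\end{remark}

Both inclusions of Corollary \ref{conj} fail exactly when $\G$ has a nonzero abelian direct factor and nilpotency step at least $3$. In dimension at most $6$, this happens for six algebras of de Graaf's list \cite{G}. For each of them, one triple must be removed from Table 3 of \cite{DBW}, as shown below.

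\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Lie algebra & $(k,d,\ell)$ & Ricci signatures & Removed\\
\hline
$L_{5,3}$ & $(2,2,1)$ & $(2,1,2),(2,2,1),(3,0,2),(3,1,1)$ & $(4,0,1)$\\
\hline
$L_{6,3}$ & $(3,2,1)$ & $(2,2,2),(2,3,1),(3,1,2),(3,2,1)$ & $(4,1,1)$\\
\hline
$L_{6,5}$ & $(2,2,1)$ & $(3,1,2),(3,2,1),(4,0,2),(4,1,1)$ & $(5,0,1)$\\
\hline
$L_{6,6}$, $L_{6,7}$ & $(2,3,1)$ & $(2,1,3),(2,2,2),(2,3,1),(3,0,3),$ & $(5,0,1)$\\
 & & $(3,1,2),(3,2,1),(4,0,2),(4,1,1)$ & \\
\hline
$L_{6,9}$ & $(3,3,2)$ & $(2,1,3),(2,2,2),(3,0,3),(3,1,2)$ & $(4,0,2)$\\
\hline
\end{tabular}

\medskip
{\bf Table 1}: The nilpotent Lie algebras of dimension $\leq6$ for which $\Sign(\G)$ is not fully realized.
\end{center}

\begin{thebibliography}{99}

\bibitem{AL} R.M. Arroyo, R.A. Lafuente, On the signature of the Ricci curvature on nilmanifolds, arXiv:2009.11464.

\bibitem{B} A.L. Besse, Einstein Manifolds, Springer, Berlin, 1987.

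\bibitem{DBW} M.B. Djiadeu Ngaha, M. Boucetta, J. Wouafo Kamga, The signature of the Ricci curvature of left-invariant Riemannian metrics on nilpotent Lie groups, Differential Geom. Appl. 47 (2016) 26--42. Our references are to arXiv:1507.02239.

\bibitem{G} W.A. de Graaf, Classification of 6-dimensional nilpotent Lie algebras over fields of characteristic not 2, J. Algebra 309 (2007) 640--653.

\bibitem{K} A.G. Kremlev, Ricci curvatures of left invariant Riemannian metrics on five dimensional nilpotent Lie groups, Sib. \`Elektron. Mat. Izv. 6 (2009) 326--339.

\bibitem{KN1} A.G. Kremlev, Yu.G. Nikonorov, The signature of the Ricci curvature of left-invariant Riemannian metrics on four-dimensional Lie groups. The unimodular case, Siberian Adv. Math. 19 (2009) 245--267.

\bibitem{KN2} A.G. Kremlev, Yu.G. Nikonorov, The signature of the Ricci curvature of left-invariant Riemannian metrics on four-dimensional Lie groups. The nonunimodular case, Siberian Adv. Math. 20 (2010) 1--57.

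\bibitem{M} J. Milnor, Curvatures of left invariant metrics on Lie groups, Adv. Math. 21 (1976) 293--329.

\bibitem{N} Yu.G. Nikonorov, Negative eigenvalues of the Ricci operator of solvable metric Lie algebras, Geom. Dedicata 170 (2014) 119--133.

\bibitem{P} A. Pulemotov, Metrics with prescribed Ricci curvature on homogeneous spaces, J. Geom. Phys. 106 (2016) 275--283, arXiv:1504.01498.

\end{thebibliography}

\end{document}
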